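# Exact Spin-Glass Frontier of the Spin-1 Model with Random Bilinear and Biquadratic Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin-glass phase of the infinite-range spin-1 model with Gaussian bilinear and biquadratic couplings of widths $J$ and $K$. Annealing the bilinear couplings gives a lattice gas; let $Q_{EA}$ be the largest overlap in its Parisi solution. We prove that spin-glass order is absent precisely when $T\ge 2J/3$ and $T^2\ge J^2Q_{EA}$, and that the transition is continuous. This holds for every $K$, including the range where replica symmetry is broken on both sides of the frontier. In that range we prove that $Q_{EA}$ strictly exceeds its replica-symmetric value, so the replica-symmetric frontier lies inside the spin-glass phase.

**Keywords:** Spin glasses; biquadratic couplings; Parisi formula.

## I. Introduction

The mean-field theory of spin glasses rests on Parisi's formula for the free energy, which is now a theorem for Ising spins [1] and for vector spins [2–4]. Extracting a phase diagram from it is a separate problem. For the Sherrington–Kirkpatrick (SK) model, Toninelli [5] showed that replica symmetry is broken beyond the de Almeida–Thouless (AT) line [6]. The converse was proved by W.-K. Chen for centered Gaussian fields [7] and by Lopatto for uniform fields [8]. Lopatto has also described the Parisi measure beyond the line [9]. These results locate boundaries that have an explicit replica-symmetric (RS) solution on one side.

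De Araújo, da Costa and Nobre [10] studied a spin-1 model with a frontier of another kind. Their RS solution has a paramagnetic (P) phase and a spin-glass (SG) phase, separated by the line $T^2=J^2Q$, where $Q$ is the overlap of the variables $S_i^2$. They found numerically that part of the P phase is AT unstable, and called it the biquadratic spin-glass (BSG) phase. Their BSG–SG frontier is therefore computed from a solution that is unstable on both sides. They left open where the true frontier lies and whether replica-symmetry breaking moves it. We know of no later solution.

We answer both questions rigorously. The frontier is $T^2=J^2Q_{EA}$, and $Q_{EA}$ is strictly larger than the RS overlap whenever the RS solution is AT unstable. A linear stability analysis suggests this formula, but cannot exclude an earlier discontinuous transition. To exclude one, we must compare a Parisi measure that is not known explicitly with all two-component order parameters. The convexity theorem for vector spins [11] only compares measures on a common curve. Our main new tool is the inequality $q\le Q\tanh(J^2q/T^2)$ at each level of the hierarchy, which puts the competitors on such a curve.

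We use the control representation of Auffinger and Chen [12] and the optimality criterion of Jagannath and Tobasco [13]. Lemma 3 extends to broken replica symmetry a decay estimate that Lopatto [8] proved for the RS measure. The P–BSG line then follows by the method of [7,8], and we include it to complete the diagram.

Section II defines the model and states the results. Section III studies the solution with $q=0$, and Section IV proves its global stability. Section V compares it with the RS solution, and Section VI concludes. Appendix A contains a lemma on Gaussian convolutions.

## II. The Model and its Free-Energy Density

The Hamiltonian is

$$H=-\sum_{i<j}J_{ij}S_iS_j-\sum_{i<j}K_{ij}S_i^2S_j^2,\qquad S_i\in\{-1,0,1\}. \tag{1}$$

The couplings are independent centered Gaussians with variances $J^2/N$ and $K^2/N$, where $J,K>0$. We set $k_B=1$ and

$$a=J^2/T^2,\qquad b=K^2/T^2,\qquad c=a+b .$$

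Write $p_N=N^{-1}\sum_iS_i^2$, and $q_{12}=N^{-1}\sum_iS_i^1S_i^2$ for the overlap of two replicas $S^1,S^2$. We compare

$$F=\lim N^{-1}\mathbb E\ln Z\qquad\text{and}\qquad F_A=\lim N^{-1}\mathbb E\ln\mathbb E_JZ,$$

where $\mathbb E_J$ averages over the bilinear couplings only. At fixed $b$, define

$$\mathcal F(a,\mu)=\lim\frac1N\,\mathbb E\ln\sum_S\exp\Big[-\frac HT-\frac N4(a+b)p_N^2+N\mu p_N\Big]. \tag{2}$$

This function is convex in $\mu$, with slope in $[0,1]$. We have $cp^2/4=\max_\mu(\mu p-\mu^2/c)$, and $p_N$ takes only $N+1$ values. Gaussian concentration therefore gives

$$F=\max_\mu\{\mathcal F(a,\mu)-\mu^2/c\},\qquad F_A=\max_\mu\{\mathcal F(0,\mu)-\mu^2/c\}. \tag{3}$$

### The Parisi formula

A *curve* is a piecewise linear map $t\mapsto(r(t),s(t))$ on $[0,t_1]$ that starts at the origin and is nondecreasing in both coordinates. The coordinates represent the rescaled overlaps $r=aq$ and $s=bQ$. Let $\nu$ be a probability measure on the curve, with distribution function $\zeta(t)$. Let $\Phi(t,x,y)$ solve

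$$\Phi_t+\frac{r'}2(\Phi_{xx}-\Phi_y+\zeta\Phi_x^2)+\frac{s'}2(\Phi_{yy}-\Phi_y+\zeta\Phi_y^2)=0, \tag{4}$$

with $\Phi(t_1,x,y)=\phi(x,y):=\ln(1+2e^y\cosh x)$. The Parisi functional is

$$\mathcal P(\nu)=\Phi(0,0,\mu)+\frac14\int\Big(\frac{r^2}a+\frac{s^2}b\Big)d\nu. \tag{5}$$

We use the following known facts.

- **(F1)** $\mathcal F(a,\mu)$ is the infimum of $\mathcal P$ over curves and measures. It suffices to use measures with $L$ equal atoms, $L$ arbitrary. For $a=0$ one uses only the axis $r=0$ and drops $r^2/a$. This is the Parisi formula with self-overlap correction [3,4] for the spin $(S,S^2)$ and the convex covariance $\xi(R)=(aR_{11}^2+bR_{22}^2)/2$. Only the diagonal entries of the matrix path enter it.
- **(F2)** For atomic $\nu$, Eq. (4) is solved by the Cole–Hopf transformation, and $\mathcal P$ depends only on the positions and weights of the atoms. In general $\Phi$ is convex in $(x,y)$ and even in $x$. Its spatial derivatives are bounded and depend continuously on $\zeta\in L^1$ [11,12].
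- **(F3)** On the axis $r=0$, the functional $\mathcal P$ has a unique minimizer [11,12].

By (F1), $\mathcal F(a,\mu)\le\mathcal F(0,\mu)$, and $\mathcal F(a,\mu)$ is a nondecreasing concave function of $1/a$. The function $\phi$ solves (4) wherever $\zeta=1$, so prolonging a curve beyond the support of $\nu$ changes nothing.

Let $B^1,B^2$ be independent Brownian motions. Starting from $(0,\mu)$, define

$$dX=\zeta M\,dr+dB^1_r,\qquad dY=\zeta\rho\,ds-\tfrac12(dr+ds)+dB^2_s, \tag{6}$$

where $M_t=\Phi_x(t,X_t,Y_t)$ and $\rho_t=\Phi_y(t,X_t,Y_t)$. By Itô's formula, $M$ and $\rho$ are bounded martingales. Put

$$G_\nu(t)=\frac12\int_0^t\Big[\Big(\mathbb EM^2-\frac ra\Big)dr+\Big(\mathbb E\rho^2-\frac sb\Big)ds\Big]. \tag{7}$$

The next lemma is the criterion of [13], written on a curve.

**Lemma 1.** *A measure $\nu$ minimizes $\mathcal P$ on a given curve if and only if it is supported on the set where $G_\nu$ is maximal.*

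*Proof.* Let $\tilde\nu$ be another measure on the curve. Define $(\tilde X,\tilde Y)$ by (6) with $\tilde\zeta$ in place of $\zeta$, keeping the processes $M,\rho$ of $\nu$. Itô's formula and completion of the square give

$$\tilde\Phi(0,0,\mu)\ge\mathbb E\Big[\phi(\tilde X_{t_1},\tilde Y_{t_1})-\frac12\int\tilde\zeta\,(M^2dr+\rho^2ds)\Big],$$

with equality when $\tilde\nu=\nu$. Bound the convex function $\phi$ below by its tangent plane at $(X_{t_1},Y_{t_1})$, and use the martingale property. Including the last term of (5), we obtain

$$\mathcal P(\tilde\nu)-\mathcal P(\nu)\ge\int(\tilde\zeta-\zeta)\,dG_\nu=\int G_\nu\,d(\nu-\tilde\nu). \tag{8}$$

This proves sufficiency. For necessity, let $\nu$ be a minimizer and $\nu_\epsilon=(1-\epsilon)\nu+\epsilon\tilde\nu$. Applying (8) at $\nu_\epsilon$ gives $0\ge\mathcal P(\nu)-\mathcal P(\nu_\epsilon)\ge\epsilon\int G_{\nu_\epsilon}\,d(\tilde\nu-\nu)$. Divide by $\epsilon$ and let $\epsilon\to0$. ∎

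### Results

Let $\nu$ be the minimizer on the axis at chemical potential $\mu$, and let $p=\rho_0$. By (F3) and the envelope theorem, $\mathcal F(0,\cdot)$ is $C^1$ with derivative $p$.

We call $(\mu,\nu)$ a **$q=0$ solution** if $\mu=cp/2$. These solutions are the critical points of the second problem in (3), so at least one exists. We write $s_-$ and $s_+$ for the smallest and largest points of the support of $\nu$, and set

$$Q_{EA}=s_+/b .$$

**Theorem 1.** *For $T\ge2J/3$ there is exactly one $q=0$ solution, and $4/9\le Q_{EA}<1$. Let $\mathcal R$ be the set of parameters with*

$$T\ge 2J/3\qquad\text{and}\qquad T^2\ge J^2Q_{EA}.$$

1. *In $\mathcal R$, we have $F=F_A$ and $\mathbb E\langle q_{12}^2\rangle\to0$.*
2. *Outside $\mathcal R$, we have $F<F_A$ and $\liminf_N\mathbb E\langle q_{12}^2\rangle>0$.*
3. *The quantity $\limsup_N\mathbb E\langle q_{12}^2\rangle$ tends to zero as the parameters approach any point of $\mathcal R$.*

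Thus the SG phase is the complement of $\mathcal R$. Within $\mathcal R$, we call the phase P if $\nu$ is a single atom and BSG otherwise.

To state the second result, put $\sigma(w)=e^w/(1+e^w)$ and $v=\sigma(1-\sigma)$. For a standard Brownian motion $B$, define

$$p_0(h,s)=\mathbb E\sigma(h+B_s),\quad\chi_0(h,s)=\mathbb Ev(h+B_s),\quad A(h,s)=\mathbb E\sigma^2(h+B_s)=p_0-\chi_0 .$$

The RS equations of [10] at $q=0$ are

$$p=p_0(h,bQ),\qquad Q=A(h,bQ),\qquad h=\ln2+\tfrac a2p+\tfrac b2(p-Q). \tag{9}$$

Their second transverse eigenvalue is $\lambda_2^{(T)}=b\,[1-b\,\mathbb Ev^2(h+B_{bQ})]$.

**Theorem 2.** *Let $T\ge2J/3$. Then (9) has a unique solution, with overlap $Q_{RS}$.*

1. *If $\lambda_2^{(T)}\ge0$, then $\nu=\delta_{bQ_{RS}}$. This is the case when $K\le10\,T$.*
2. *If $\lambda_2^{(T)}<0$, then $\nu$ is not a single atom and $Q_{EA}>Q_{RS}$. This is the case when $K\ge26\,T$.*
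3. *Along the frontier $T^2=J^2Q_{EA}$, we have $\limsup T/J<0.822$ as $K/J\to\infty$.*

## III. Parisi Solution with $q=0$

We parametrize the axis by $s\in[0,t_1]$ with $t_1>b$, and write $\gamma_s$ for the centered Gaussian density of variance $s$. Set

$$w=y+\ln2-\tfrac12\int_s^{t_1}(1-\zeta),\qquad\Phi_y(s,0,y)=\tfrac12+g(s,w).$$

Equations (4) and (6) become

$$g_s+\tfrac12g_{ww}+\zeta gg_w=0,\qquad dW=\zeta g(s,W)\,ds+dB, \tag{10}$$

with $g=\frac12\tanh(w/2)$ for $s\ge s_+$. The process $W$ starts at

$$h=\mu+\ln2-\tfrac12\int s\,d\nu,$$

and $\rho_s=\frac12+g(s,W_s)$.

Up to scaling, $g$ is the derivative of the solution of the SK Parisi equation. It is odd in $w$, with $|g|\le\frac12$ and $g_w>0$ [12]. It is also concave on $w\ge0$. Indeed, $u=g_{ww}$ is odd, is nonpositive on $w\ge0$ at time $s_+$, and solves $u_s+\frac12u_{ww}+\zeta gu_w+3\zeta g_wu=0$. The maximum principle on the half-line then gives $u\le0$ there.

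Put $\Gamma(s)=\mathbb E\rho_s^2$, $p=\rho_0$ and $\chi=g_w(0,h)$. Then

$$G_\nu'=\tfrac12(\Gamma-s/b),\qquad\Gamma'(s)=\mathbb E\,g_w(s,W_s)^2,\qquad p^2\le\Gamma\le p .$$

For any measure $\nu$ on the axis, we keep the notation $s_\pm$ and $Q_{EA}=s_+/b$. We call $(\mu,\nu)$

- *stationary* if $\mu=cp/2$ and $s=b\Gamma(s)$ on the support of $\nu$;
- *stable* if in addition $b\Gamma'(s_+)\le1$.

The maxima of $G_\nu$ lie in $(0,b)$, so by Lemma 1 every $q=0$ solution is stable. The stationary pairs with a single atom are the solutions of (9), and for them stability means $\lambda_2^{(T)}\ge0$.

We record three comparisons with the heat equation. First, $\zeta=0$ on $[0,s_-)$, so $g_w(0,\cdot)$ is the convolution of $\gamma_{s_-}$ with a nonnegative function of integral at most one. Hence

$$g_w(0,\cdot)\le(2\pi s_-)^{-1/2},\qquad|g_{www}(0,\cdot)|\le(2\pi)^{-1/2}s_-^{-3/2}. \tag{11}$$

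Second, if $k$ is smooth, bounded, even and nonincreasing in $|w|$, then

$$\mathbb Ek(W_s)\le\mathbb Ek(h+B_s). \tag{12}$$

To see this, apply Itô's formula to $(\gamma_{s-u}*k)(W_u)$. The drift is $\zeta g\,(\gamma_{s-u}*k)'$, which is nonpositive by Lemma A(i).

Third, let $g^0(s,\cdot)=\gamma_{s_+-s}*g(s_+,\cdot)$. Duhamel's formula gives

$$(g-g^0)(s,\cdot)=\int_s^{s_+}\zeta(u)\,\gamma_{u-s}*(gg_w)(u,\cdot)\,du. \tag{13}$$

By Lemma A(i), this odd function is nonnegative on $w\ge0$.

**Lemma 2.** *Every stationary pair has the following properties.*

1. *$h=\ln2+\frac a2p+\frac b2\chi$, with $0<\chi\le\frac14$, $p>\frac12$ and $s_-\ge bp^2$.*
2. *$p\ge p_0(h,s_+)$ and $Q_{EA}\ge A(h,s_+)\ge\frac49$. Moreover $Q_{EA}>A(h,s_+)$ unless $\nu$ is a single atom.*
3. *If $a\le\frac94$ and $b\ge64$, then $h^2\le s_-$ and $\chi\ge\chi_0(h,s_+)$.*

*Proof.* (1) The process $g_w(s,W_s)$ has drift $-\zeta g_w^2$. Therefore

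$$\chi=\mathbb Ev(W_{s_+})+\int_0^{s_+}\zeta\,\Gamma'\,ds=p-\int\Gamma\,d\nu\le p-p^2\le\tfrac14 .$$

Stationarity now gives the formula for $h$. Thus $h>0$ and $p=\frac12+g(0,h)>\frac12$. Finally, $s_-=b\Gamma(s_-)\ge bp^2$.

(2) Equation (13) at $s=0$, $w=h$ gives $p\ge p_0(h,s_+)$, strictly if $s_-<s_+$. By (12),

$$Q_{EA}=p-\mathbb Ev(W_{s_+})\ge p-\chi_0(h,s_+)\ge A(h,s_+).$$

The function $A$ increases with $h$, and $h\ge\ln2$. The bound $4/9$ follows by averaging the identity

$$\sigma^2(\ln2+w)+\sigma^2(\ln2-w)=\frac89+\Big(\frac13-\frac3{5+4\cosh w}\Big)^2 .$$

(3) Concavity of $g$ gives $\chi\le(p-\frac12)/h$. If $h>\sqrt{s_-}\ge p\sqrt b$, dividing the formula for $h$ by $h$ gives

$$1\le\frac{\ln2+ap/2}{p\sqrt b}+\frac{p-1/2}{2p^2}\le\frac{2\ln2+9/8}8+\frac14<1 .$$

This is impossible, so $h^2\le s_-$. Now $(g-g^0)(0,\cdot)=\gamma_{s_-}*(g-g^0)(s_-,\cdot)$. By Lemma A(i), its derivative at $h$, which equals $\chi-\chi_0(h,s_+)$, is nonnegative. ∎

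The next lemma bounds from below the cost of raising the overlap above $Q_{EA}$.

**Lemma 3.** *Let $a\le\frac94$ and let $(\mu,\nu)$ be stable. For $s\ge s_+$ put $\delta(s)=\Gamma(s)-Q_{EA}$. Then*

$$G_\nu(s_+)-G_\nu(s)\ge20\,\delta(s)^3. \tag{14}$$

*Proof.* Let $u=s-s_+$. The left side of (14) is $\frac12\int_0^u[u'/b-\delta(s_++u')]\,du'$. For $s\ge s_+$ we have $\rho=\sigma(W)$ and $d\rho=v(W)\,dB$. Hence

$$\Gamma'=\mathbb Ev^2,\qquad\Gamma''=-\mathbb E[v^2(6v-1)].$$

By (12), $\int v^2dw=\frac16$ and $s\ge4b/9$, every stationary pair satisfies

$$\Gamma'(s)\le\frac1{6\sqrt{2\pi s}}\le\frac1{10\sqrt b}\qquad(s\ge s_+). \tag{15}$$

*Case $b\le64$.* Here $\delta\le u/(10\sqrt b)\le0.8\,u/b$. The left side of (14) is therefore at least $u^2/(20b)\ge5\delta^2$. Since $\delta\le p-p^2\le\frac14$, this proves (14).

*Case $b\ge64$.* Put $\lambda=h/s_-$. Lemma 2 gives $0<\lambda\le s_-^{-1/2}\le\frac14$. We claim that

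$$\mathbb E[v^2(6v-1)]\ge\kappa\,\mathbb Ev^2\quad\text{for }s\ge s_+,\qquad\kappa=\tfrac3{32}. \tag{16}$$

By approximation at fixed $h$, it suffices to prove (16) for atomic measures supported in $[s_-,s_+]$. Let $\Psi$ be the even convex solution of $\Psi_s+\frac12(\Psi_{ww}+\zeta\Psi_w^2)=0$ with $\Psi_w=g$. Let $\pi_s$ be the even part of the density of $W_s$, and put $f_s=\pi_se^{-\zeta(s)\Psi(s,\cdot)}$.

Just before $s_-$, the function $f_s$ is proportional to $e^{-w^2/2s_-}\cosh\lambda w$. It thus belongs to the class $\mathcal C_\lambda$ of Appendix A. Between atoms, $f_s$ solves the forward heat equation. At an atom of mass $m$ it is multiplied by $e^{-m\Psi}$, which is even and nonincreasing in $|w|$. By Lemma A(iii), $f_s$ stays in $\mathcal C_\lambda$.

For $s\ge s_+$, the function $e^\Psi$ is proportional to $\cosh(w/2)$. Hence

$$v^2\pi_s\propto\operatorname{sech}^3(w/2)\cosh(\lambda w)\,k(w),$$

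with $k$ nonincreasing in $|w|$. Since $v$ is also nonincreasing in $|w|$, Chebyshev's association inequality shows that the mean of $v$ under this weight is at least its mean for $k=1$. The latter is $(9-4\lambda^2)/48$, as one sees by integrating $(\operatorname{sech}^3)''=9\operatorname{sech}^3-12\operatorname{sech}^5$ against $\cosh(2\lambda x)$. So (16) holds with the constant $(1-4\lambda^2)/8\ge\kappa$.

Stability and (16) give $\Gamma'\le e^{-\kappa u}/b$. With $z=1-e^{-\kappa u}$ we have

$$\delta\le z/(\kappa b),\qquad\kappa u-z\ge z^2/2,\qquad du\ge dz/\kappa .$$

The left side of (14) is therefore at least $z^3/(12\kappa^2b)\ge\kappa b^2\delta^3/12\ge32\,\delta^3$. ∎

**Lemma 4.** *For $a\le\frac94$ the $q=0$ solution is unique.*

*Proof.* A $C^1$ function has a local minimum between any two local maxima. It therefore suffices to show that each critical point of $\mathcal F(0,\mu)-\mu^2/c$ is a strict local maximum.

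Let $(\mu,\nu)$ be a $q=0$ solution and fix $\tau\in[0,1]$. At chemical potential $\mu+\eta$, use as a trial measure $\nu$ translated by $2\tau\eta$. This is allowed for small $|\eta|$ because $s_->0$. It gives an upper bound on $\mathcal F(0,\mu+\eta)$ that is exact at $\eta=0$.

By (4), the change of $\mu$ and the translation together act on $\Phi(0,0,\cdot)$ with generator $(1-\tau)\partial_y+\tau\partial_y^2$. The second derivative of the upper bound at $\eta=0$ is thus

$$(1-\tau)^2\chi+2\tau(1-\tau)g_{ww}(0,h)+\tau^2g_{www}(0,h)+\frac{2\tau^2}b .$$

The second term is nonpositive. By (11) and $s_-\ge b/4$, we have $g_{www}(0,h)\le C:=8(2\pi)^{-1/2}b^{-3/2}$. For the best $\tau$, the second derivative is therefore at most $2/E$, where

$$E=\frac2\chi+\frac b{1+bC/2}\ge b+\frac2\chi-\frac{b^2C}2 .$$

By (11), $2/\chi\ge\sqrt{2\pi b}$, while $b^2C/2=(2/\pi)\sqrt{2\pi b}$. Using $\chi\le\frac14$, we find

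$$E\ge b+8(1-2/\pi)>b+\tfrac94\ge c .$$

So the second derivative is less than $2/c$, as required. ∎

## IV. Stability of the $q=0$ Solution

We first constrain the competing order parameters. Let $\tilde\nu$ have $L$ equal atoms $(r_k,s_k)$, $1\le k\le L$, nondecreasing in $k$. Put $r_0=s_0=0$ and $\zeta_k=k/L$. Write $\Phi_k$, $X_k$, $Y_k$, $M_k$, $\rho_k$ for the values at the $k$-th atom, and set $q_k=\mathbb EM_k^2$ and $Q_k=\mathbb E\rho_k^2$.

Then $\Phi_L=\phi$ and

$$e^{\zeta_k\Phi_k}=\mathbb E_k\,e^{\zeta_k\Phi_{k+1}}. \tag{17}$$

For $k=0$ this is read as $\Phi_0=\mathbb E_0\Phi_1$. The operator $\mathbb E_k$ averages over independent Gaussian increments of $x$ and $y$, with variances $\Delta r=r_{k+1}-r_k$ and $\Delta s=s_{k+1}-s_k$. Their means are $0$ and $-(\Delta r+\Delta s)/2$. Relative to this Gaussian chain, the law of $(X_j,Y_j)_{j\le k}$ has density

$$\exp\Big[\zeta_{k-1}\Phi_k(X_k,Y_k)-\frac1L\sum_{j=1}^{k-1}\Phi_j(X_j,Y_j)\Big]. \tag{18}$$

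**Lemma 5.** *For every such measure and every $\mu$,*

$$q_k\le Q_k\tanh r_k. \tag{19}$$

*A minimizer of $\mathcal P$ among measures with $L$ equal atoms exists, and it has $r_k=0$ whenever $s_k\le b/a$.*

*Proof.* Put $U_k=e^{\zeta_k\Phi_k}\partial_y\Phi_k$ and $V_k=e^{\zeta_k\Phi_k}\partial_x\Phi_k$. We claim that, at each fixed $y$,

$$U_k\in\mathcal C_1,\qquad0\le V_k\le U_k\tanh x\quad(x\ge0).$$

This holds for $k=L$, where $U_L=2e^y\cosh x$ and $V_L=2e^y\sinh x$. Differentiating (17) gives

$$U_k=\mathbb E_k[e^{-\Phi_{k+1}/L}U_{k+1}],\qquad V_k=\mathbb E_k[e^{-\Phi_{k+1}/L}V_{k+1}].$$

The factor $e^{-\Phi_{k+1}/L}$ is even and nonincreasing in $|x|$. The claim follows by downward induction from Lemma A. In particular,

$$M_k^2\le\rho_k^2\tanh^2X_k .$$

This proves (19) if $r_k=0$, so let $r_k>0$. Multiply the density (18) by $\rho_k^2$, and condition the Gaussian chain on $(Y_j)$ and on $X_k=x$. The resulting weight is

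$$U_k^2\,e^{-(2\zeta_k-\zeta_{k-1})\Phi_k}\;\mathbb E\Big[e^{-\sum_{j<k}\Phi_j(X_j,Y_j)/L}\,\Big|\,X_k=x,(Y_j)\Big].$$

Under this conditioning, $X_j$ is $xr_j/r_k$ plus a centered Gaussian whose law does not depend on $x$. The last factor is therefore even in $x$, and it is log-concave by Prékopa's theorem [14]. So the whole weight is $\cosh^2x$ times an even function that is nonincreasing in $|x|$. Chebyshev's association inequality gives

$$\mathbb E[\rho_k^2\tanh^2X_k]\le Q_k\,\frac{\int\gamma_{r_k}\sinh^2x\,dx}{\int\gamma_{r_k}\cosh^2x\,dx}=Q_k\tanh r_k .$$

This proves (19).

A minimizer exists because $\Phi\ge0$ and the last term of (5) is coercive. By (17), the derivative of $\Phi_0$ with respect to $r_{k+1}-r_k$ is $\frac12\mathbb E[\Phi_{xx}-\Phi_y+\zeta_k\Phi_x^2]$, which can be evaluated at either level $k$ or level $k+1$. The same holds for $s$, with $y$-derivatives in place of $x$-derivatives. Using $\phi_{xx}+\phi_x^2=\phi_{yy}+\phi_y^2=\phi_y$ at the last level, we get the usual formulas

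$$2L\,\partial_{r_k}\mathcal P=r_k/a-q_k,\qquad2L\,\partial_{s_k}\mathcal P=s_k/b-Q_k .$$

Since $M$ and $\rho$ are martingales, $q_k$ and $Q_k$ are nondecreasing in $k$. We may therefore move the atoms toward $(aq_k,bQ_k)$. This strictly lowers $\mathcal P$ unless $r_k=aq_k$ and $s_k=bQ_k$ for all $k$.

At a minimizer, (19) thus reads $r_k\le(as_k/b)\tanh r_k$. This forces $r_k=0$ when $s_k\le b/a$. ∎

Since $Q_k<1$, the lemma also shows that

$$\mathcal F(a,\mu)=\mathcal F(0,\mu)\qquad\text{for }a\le1\text{ and all }\mu. \tag{20}$$

**Proposition 6.** *Let $(\mu,\nu)$ be a $q=0$ solution. Then $\mathcal F(a,\mu)=\mathcal F(0,\mu)$ if and only if $aQ_{EA}\le1$.*

*Proof.* Regard $\nu$ as a measure on a curve that follows the axis up to $(0,s_+)$ and then continues arbitrarily. Beyond $(0,s_+)$ we have $\zeta=1$ and $\Phi=\phi$.

By Girsanov's theorem, the law of $(X,Y)$ at a later point $(r,s)$ depends only on that point. Moreover $d\,\mathbb E\phi(X,Y)=\frac12(\mathbb EM^2dr+\mathbb E\rho^2ds)$. So $G_\nu$ too depends only on $(r,s)$, and we may compute it by increasing $s$ first and $r$ afterwards:

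$$G_\nu(r,s)=G_\nu(0,s)+\frac12\int_0^r\Big[I(r',s)-\frac{r'}a\Big]dr'. \tag{21}$$

Here $I=\mathbb EM^2$ is given by

$$I(r,s)=\mathbb E\,\frac{\rho_s^2\,e^{-r}\sinh^2x}{1-\rho_s+\rho_s\ell},\qquad\ell=e^{-r/2}\cosh x,$$

where $\rho_s$ is the value on the axis and $x$ is an independent centered Gaussian of variance $r$.

*Suppose $aQ_{EA}>1$.* As $r\to0$, we have $I(r,s_+)=Q_{EA}\,r+o(r)$. Hence $G_\nu(r,s_+)>G_\nu(0,s_+)$ for small $r>0$. By Lemma 1, $\nu$ is not a minimizer on the curve that ends at $(r,s_+)$. So $\mathcal F(a,\mu)<\mathcal F(0,\mu)$.

*Suppose $aQ_{EA}\le1$.* Then $a\le\frac94$ by Lemma 2, so Lemma 3 applies. We first show that

$$G_\nu(r,s)\le G_\nu(0,s_+)\qquad\text{for all }r\ge0,\ s\ge s_+. \tag{22}$$

Put $\alpha=\sinh r$ and $\alpha'=1-e^{-r}\le\alpha$. Then $\mathbb E[e^{-r}\sinh^2x]=\alpha$, and Jensen's inequality gives

$$\mathbb E[e^{-r}\sinh^2x/\ell]=1-e^{-r/2}\,\mathbb E\operatorname{sech}x\le\alpha'.$$

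For every $\theta\in[0,1]$, the Cauchy–Schwarz inequality gives

$$\frac1{1-\rho+\rho\ell}\le\frac{\theta^2}{1-\rho}+\frac{(1-\theta)^2}{\rho\ell}.$$

Averaging over $x$ and optimizing $\theta$ at fixed $\rho$, we obtain

$$I\le\mathbb E\Big[\rho_s\cdot\frac{\rho_s}{(1-\rho_s)/\alpha+\rho_s/\alpha'}\Big].$$

The fraction is concave in $\rho_s$. Jensen's inequality for the probability weight $\rho_s/p$ therefore yields

$$I\le\frac{\Gamma(s)}{(1-\omega)/\alpha+\omega/\alpha'},\qquad\omega=\frac{\Gamma(s)}p\ge\sqrt{\Gamma(s)}\ge\frac23 .$$

The denominator equals

$$\tfrac12\coth\tfrac r2+\tfrac\omega2-\tfrac{1-\omega}2\tanh\tfrac r2\ \ge\ \frac1r+\omega-\frac12\ \ge\ \frac1r+\frac16 .$$

Now use $\Gamma=Q_{EA}+\delta$ and $1/a\ge Q_{EA}\ge\frac49$:

$$I-\frac ra\le\frac{r\,(\delta-Q_{EA}r/6)}{1+r/6}\le r\Big(\delta-\frac{2r}{27}\Big)_+ .$$

The last term of (21) is thus at most $\frac{243}{16}\delta^3$. Since $\frac{243}{16}<20$, inequality (14) proves (22).

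Finally, let $\tilde\nu$ be a minimizer with $L$ equal atoms. Because $s_+\le b/a$, Lemma 5 shows that its atoms with $s_k\le s_+$ lie on the axis. Hence one curve carries both $\nu$ and $\tilde\nu$: follow the axis to $(0,s_+)$, then join the remaining atoms in order.

On this curve $G_\nu$ is maximal on the support of $\nu$. This follows from Lemma 1 on the axis and from (22) beyond it. So $\mathcal P(\tilde\nu)\ge\mathcal P(\nu)=\mathcal F(0,\mu)$. Since $L$ is arbitrary, (F1) gives $\mathcal F(a,\mu)\ge\mathcal F(0,\mu)$. ∎

**Proof of Theorem 1.** The first assertion follows from Lemmas 2 and 4. In $\mathcal R$, Proposition 6 applies at the maximizer of the second problem in (3), so $F=F_A$.

Outside $\mathcal R$, we claim that

$$\mathcal F(a,\mu)<\mathcal F(0,\mu)\quad\text{at every maximizer }\mu\text{ of the first problem in (3).} \tag{23}$$

Suppose that equality holds at such a $\mu$. Since $\mu$ is a maximizer, any supporting line of the convex function $\mathcal F(a,\cdot)$ at $\mu$ has slope $2\mu/c$. This line also supports $\mathcal F(0,\cdot)$, so $\mu$ belongs to a $q=0$ solution. Proposition 6 gives $aQ_{EA}\le1$, and Lemma 2 then gives $a\le\frac94$. The parameters would thus lie in $\mathcal R$. This proves (23), and with it $F<F_A$.

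We turn to the overlap. Multiply the bilinear couplings by $t/\sqrt a$ and add $N(a-t^2)p_N^2/4$ to the exponent of the Boltzmann weight. Let $F_N(t)$ be the resulting value of $N^{-1}\mathbb E\ln Z$. The original model is $t=\sqrt a$. As in (3),

$$F_N(t)\to F(t)=\max_\mu\{\mathcal F(t^2,\mu)-\mu^2/c\}.$$

Gaussian integration by parts gives $F_N'(t)=-\frac t2\mathbb E\langle q_{12}^2\rangle+O(1/N)$. Also, $F_N(t)+t^2/4$ is convex because $p_N\le1$. For small $\epsilon>0$ it follows that

$$\frac{\sqrt a}2\limsup_N\mathbb E\langle q_{12}^2\rangle\le\frac{F(\sqrt a-\epsilon)-F(\sqrt a)}\epsilon+\frac\epsilon4, \tag{24}$$

$$\frac{\sqrt a}2\liminf_N\mathbb E\langle q_{12}^2\rangle\ge\frac{F(\sqrt a)-F(\sqrt a+\epsilon)}\epsilon-\frac\epsilon4. \tag{25}$$

In $\mathcal R$ we have $F_A\ge F(\sqrt a-\epsilon)\ge F(\sqrt a)=F_A$. So the right side of (24) equals $\epsilon/4$ there. It is also continuous in $(a,b)$. This proves parts 1 and 3.

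Outside $\mathcal R$, let $t=\sqrt a+\epsilon$ and let $\mu_\epsilon$ be a maximizer for $F(t)$. Use the concavity of $\mathcal F$ in $1/a$ on the intervals $[1/t^2,1/a]$ and $[1/a,1/a+1]$, together with (20). This gives

$$F(\sqrt a)-F(t)\ge\mathcal F(a,\mu_\epsilon)-\mathcal F(t^2,\mu_\epsilon)\ge\Big(\frac1a-\frac1{t^2}\Big)\big[\mathcal F(0,\mu_\epsilon)-\mathcal F(a,\mu_\epsilon)\big].$$

The $\mu_\epsilon$ lie in $[0,c/2]$, and their limit points as $\epsilon\to0$ are maximizers for $F(\sqrt a)$. By (23), the bracket stays bounded away from zero. Now (25) proves part 2. ∎

## V. Comparison with the Replica-Symmetric Solution

**Proof of Theorem 2.** *Existence.* For $h\ge0$, Lemma A(i) gives $\partial_h\chi_0\le0$. The right side of

$$h=\ln2+\tfrac a2p_0(h,s)+\tfrac b2\chi_0(h,s) \tag{26}$$

therefore has $h$-derivative at most $a/8<1$. So (26) has a unique positive root $h(s)$. The solutions of (9) correspond to the zeros $s=bQ$ of

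$$\Lambda(s)=bA(h(s),s)-s .$$

A zero exists because $\Lambda(0)>0>\Lambda(b)$.

*Stable solutions.* Consider a solution of (9) with $\lambda_2^{(T)}\ge0$, and take $\nu=\delta_{bQ}$. On $[0,bQ]$ the process $g_w(s,W_s)$ is a martingale. Hence $\Gamma'\le\Gamma'(bQ)\le1/b$ there, and $G_\nu$ is nondecreasing. Beyond $bQ$, Lemma 3 gives $G_\nu\le G_\nu(bQ)$. By Lemma 1, this is the $q=0$ solution.

By (15), every solution of (9) is stable when $b\le100$. In that range, uniqueness follows from Lemma 4.

*Uniqueness for $b\ge64$.* At a zero of $\Lambda$, Lemma 2 gives $h^2\le s$ and $s\ge b/4$. Lemma A(i) then gives $\partial_h^2\chi_0\le0$. Since

$$\partial_sp_0=\tfrac12\partial_h\chi_0\le0,\qquad\partial_s\chi_0=\tfrac12\partial_h^2\chi_0\le0,$$

Eq. (26) shows that $h'(s)\le0$. As $A$ increases with $h$,

$$\Lambda'(s)\le\tfrac b2(\partial_h\chi_0-\partial_h^2\chi_0)-1\le\frac b{2\sqrt{2\pi}\,s^{3/2}}-1<0 .$$

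So the zero is unique, and $\Lambda$ is negative exactly for $s>bQ_{RS}$. Part 1 is now proved.

*Unstable solutions.* Suppose $\lambda_2^{(T)}<0$, so that $b>100$. The $q=0$ solution is stable, so it is not a single atom. Lemma 2 gives

$$h\ge\ln2+\tfrac a2p_0(h,s_+)+\tfrac b2\chi_0(h,s_+),$$

which means $h\ge h(s_+)$. Using Lemma 2 again,

$$s_+>bA(h,s_+)\ge bA(h(s_+),s_+).$$

Thus $\Lambda(s_+)<0$, that is, $Q_{EA}>Q_{RS}$.

Now let $b\ge26^2$. The RS solution has $h^2\le s$ and $169\le s\le b$. Using $v\le\frac14$ and $\int w^2v\,dw=\pi^2/3$, we find

$$b\,\mathbb Ev^2(h+B_s)\ge b\,\gamma_s(h)\int v^2e^{-w^2/2s}dw\ge\sqrt{\frac b{2\pi e}}\Big(\frac16-\frac{\pi^2}{24\cdot169}\Big)>1 .$$

So $\lambda_2^{(T)}<0$, which completes part 2.

*Large $K/J$.* On the frontier $1\le a\le\frac94$, so $b\to\infty$. By (11) and Lemma 2,

$$p-\frac12\le\frac h{\sqrt{2\pi s_-}}\le\frac1{4\pi p^2}+O(b^{-1/2}).$$

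This forces $\limsup p\le0.675$. Since $T^2/J^2=Q_{EA}\le p$, part 3 follows. ∎

The function $Q_{EA}$ is continuous on $a\le\frac94$. Indeed, uniqueness makes $\nu$ and $G_\nu$ continuous in the parameters. The point $s_+$ is lower semicontinuous as the top of the support. It is upper semicontinuous because, by Lemma 3, it is the largest maximizer of $G_\nu$.

All three phases occur. The system is paramagnetic for $T\ge\max(J,K/10)$, a biquadratic spin glass for $J\le T\le K/26$, and a spin glass for $T<2J/3$. For each fixed $K/T\ge26$, raising $J/T$ from $1$ to $3/2$ takes it across the BSG–SG frontier.

## VI. Conclusions

The SG phase of model (1) is exactly the region where $T<2J/3$ or $T^2<J^2Q_{EA}$, and it is entered continuously. Outside it, the free energy is given by a one-component Parisi problem.

The P–SG and P–BSG lines of [10] are exact. Their BSG–SG line is not: at each of its points with $\lambda_2^{(T)}<0$ we have $T^2=J^2Q_{RS}<J^2Q_{EA}$, so spin-glass order is already present. Replica-symmetry breaking in the biquadratic overlap thus enlarges the SG phase. The shift is modest at large $K/J$. There the RS frontier tends to $T/J=0.7876\ldots$ [10], and all limit points of the exact frontier lie between this value and $0.822$.

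The proofs need no information about the number of levels of the Parisi measure, and we have not determined that number. Nor have we shown that cooling at fixed $J$ and $K$ crosses each frontier only once, or computed the exact limit of the frontier as $K/J\to\infty$.

## Appendix A: Gaussian Convolutions of Even and Odd Functions

For $\lambda\ge0$, let $\mathcal C_\lambda$ be the class of functions $k(x)\cosh\lambda x$ with $k$ bounded, nonnegative, even and nonincreasing in $|x|$. This class is closed under mixtures and under multiplication by such functions $k$. All functions below are smooth and grow at most exponentially.

**Lemma A.** *Let $s>0$.*

*(i) If $d$ is odd and nonnegative on $[0,\infty)$, then so is $\gamma_s*d$. Moreover $(\gamma_s*d)'\ge0$ on $[0,\sqrt s\,]$.*

*(ii) If $U\in\mathcal C_\lambda$ and $V$ is odd with $0\le V\le U\tanh\lambda x$ on $[0,\infty)$, then $0\le\gamma_s*V\le(\gamma_s*U)\tanh\lambda x$ on $[0,\infty)$.*

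*(iii) If $U\in\mathcal C_\lambda$, then $\gamma_s*U\in\mathcal C_\lambda$.*

*Proof.* (i) We have

$$(\gamma_s*d)(x)=\int_0^\infty d(z)\,[\gamma_s(x-z)-\gamma_s(x+z)]\,dz,$$

and the kernel is positive for $x,z>0$. Its $x$-derivative is

$$s^{-1}[(x+z)\gamma_s(x+z)-(x-z)\gamma_s(x-z)].$$

This is clearly nonnegative for $z\ge x$. For $z<x$ it is nonnegative exactly when $\operatorname{artanh}(z/x)\ge xz/s$, which holds if $x^2\le s$.

(ii) Write $U=k\cosh\lambda x$. By (i), it suffices to treat $V=k\sinh\lambda x$. Part (i) applied to $-k'$ shows that $\bar k=\gamma_s*k$ is nonincreasing in $|x|$. Completing the square gives

$$\gamma_s*(e^{\pm\lambda x}k)=e^{\lambda^2s/2\pm\lambda x}\,\bar k(x\pm\lambda s).$$

For $x\ge0$ we have $\bar k(x+\lambda s)\le\bar k(x-\lambda s)$, and the claimed inequality follows.

(iii) For $x\ge0$, parts (i) and (ii) give

$$(\gamma_s*U)'=\lambda\,\gamma_s*(k\sinh\lambda x)+\gamma_s*(k'\cosh\lambda x)\le\lambda\tanh(\lambda x)\,\gamma_s*U .$$

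Hence $(\gamma_s*U)/\cosh\lambda x$ is nonincreasing on $[0,\infty)$. ∎
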